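\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Dm}{\mathbf{D}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\zs}{Z_{\Sigma}}
\newcommand{\lzs}{L_{Z_{\Sigma}}}
\newcommand{\rzs}{R_{Z_{\Sigma}}}

\begin{document}

\title{A Short Proof of the Rate Region of Hierarchical Secure Aggregation with Cyclic User Association}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In hierarchical secure aggregation (HSA) with cyclic association, each of $K$ users reaches a server through $B$ consecutive relays out of $K$. The server must learn the sum of the inputs and nothing more, and no relay may learn anything about them. Zhang, Li, Wan, Sun, Ji and Caire determined the optimal communication and key rates for $B\le K-1$, and all but the individual key rate for $B=K$. We give a short, self-contained proof of their theorem. One explicit scheme covers all parameters: the keys are values of a random polynomial, and the mask formed at a relay is a divided difference of that polynomial. The converse follows from a cut-set bound and one Shearer-type inequality, applied to each of the two hops. The proof holds over every finite field. A few more lines show that the optimal individual key rate for $B=K$ is $1/(K-1)$, which settles the case that those authors left open.
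\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Information-Theoretic Secure Aggregation}
A federated learning server needs the sum of the users' model updates, but it does not need the updates themselves. Secure aggregation~\cite{bonawitz} reveals the first while hiding the second. In the information-theoretic version of the problem~\cite{zhaosun}, the updates are vectors over a finite field, the users mask them with correlated keys, and the leakage must be exactly zero. One then asks how short the messages and the keys can be.

\subsection{Secure Aggregation in Hierarchical Networks}
Hierarchical secure aggregation (HSA) places a layer of untrusted relays between the users and the server. Networks with one relay per user were solved in~\cite{tree}. Zhang, Li, Wan, Sun, Ji and Caire~\cite{cyclic} then considered $K$ users and $K$ relays on a cycle, with each user attached to $B$ consecutive relays. For $B\le K-1$ they showed that the user upload, the relay upload, the individual key and the source key can be reduced simultaneously to $1$, $1/B$, $1/B$ and $\max\{1,K/B-1\}$ symbols per input symbol, and that none of them can be reduced further.

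Their scheme first fixes the decoder, using the recursively defined gradient code of Ye and Abbe~\cite{yeabbe}, and then looks for keys that cancel under it. This takes three constructions. The one for $B=1$ is quoted from~\cite{tree}. The one for $2\le B\le K/2$ inverts a circulant matrix with a free parameter, and bounds the number of bad parameter values through a product of minors. The one for $K/2<B\le K-1$ solves a Vandermonde system at each relay and tunes another parameter so that no coefficient vanishes. In their converse, the bound $K/B-1$ comes from expanding a joint entropy in $B$ different orders, cutting each expansion into blocks, and regrouping the terms that are left over when $B$ does not divide $K$.

\subsection{Summary of Contributions}
\begin{itemize}
\item We design the keys first and derive the decoder from them. A single interpolation fact (Lemma~\ref{lem:window}) then replaces the gradient code and all three key constructions. There is no case distinction among $B\le K-1$ and no parameter to search for.

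\item We replace the block decomposition in the converse by one use of the chain rule in a fixed order (Lemma~\ref{lem:count}). The same lemma also yields the key bounds that come from relay security.

\item We prove that the individual key rate is always at least $1/(K-1)$. This completes the rate region at $B=K$ and confirms the conjecture in~\cite[Sec.~VII]{cyclic}, where the rate $1/K$ was excluded only for $K=2$.
\end{itemize}

\subsection{Related Work}
\label{subsec:related}
The closest work is~\cite{cyclic}, which contains the only earlier proof of the theorem that we know of. We keep the outline of its scheme: a user reuses one key symbol on all its links, a relay adds what it receives, any $B$ keys are independent, and the masks reaching the server fill the null space of the decoder. We also keep its reduction from $B=K$ to $B=K-1$, its cut-set bound, and its way of turning the security constraints into entropy bounds. All of these are proved again below.

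Xu, Han, Wan and Ge~\cite{xu} study HSA with colluding relays and users, and take their encoders from linear network codes for computing a sum. Their server is trusted, so their results do not imply the theorem of~\cite{cyclic}. In secure gradient coding, Wan, Sun, Ji and Caire~\cite{wan} and Zhou, Huang, Wan and Qiu~\cite{zhou} mask every transmitted dimension other than the sum. The latter paper has an analogue of the bound $K/B-1$ for symmetric linear codes. That model has no relay security constraint.

Our tools are classical. Values of a random polynomial are Shamir's shares~\cite{shamir}, and keys of this form are already used in~\cite{cyclic} for $B>K/2$. Conveying a message as the syndrome of an otherwise uniform vector is the coset coding of Ozarow and Wyner~\cite{ow}. Lemma~\ref{lem:window} is an instance of the familiar fact that data with vanishing consecutive divided differences lie on a polynomial of low degree; see~\cite{deboor} for background. Lemma~\ref{lem:count} is a form of the lower bound on joint entropy of Madiman and Tetali~\cite{mt}, a companion of Shearer's inequality~\cite{shearer}, and we give the usual chain-rule proof. What is new here is the divided-difference key design, the shortened converse, and the bound of Section~\ref{sec:discussion}.

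\emph{Paper Organization.} Sections~\ref{sec:problem} and~\ref{sec:main} state the model and the theorem, and Section~\ref{sec:example} works through a small case. Sections~\ref{sec:scheme} and~\ref{sec:converse} together prove the whole theorem of~\cite{cyclic}. Section~\ref{sec:discussion} closes the gap at $B=K$, and Section~\ref{sec:conclusion} concludes.

\emph{Notation Convention.} We write $[K]=\{1,\dots,K\}$ and read user and relay indices modulo $K$. For $\Ac\subseteq[K]$, we put $Z_{\Ac}=(Z_k)_{k\in\Ac}$. Entropies are taken to base $q$.

\section{Problem Description}
\label{sec:problem}
We use the model of~\cite{cyclic}. Fix $K\ge2$, $B\in[K]$ and a finite field $\F_q$. The relays attached to User~$k$ and the users attached to Relay~$i$ are
\[
\Bc_k=\{k,\dots,k+B-1\},\qquad \Uc_i=\{i-B+1,\dots,i\},
\]
so that $i\in\Bc_k$ if and only if $k\in\Uc_i$.

User~$k$ has an input $W_k\in\F_q^L$ and an individual key $Z_k$ of $L_Z$ symbols. The inputs are independent and uniform. The tuple $Z=(Z_1,\dots,Z_K)$ is a function of a source key $\zs$ of $\lzs$ symbols, and it is independent of $W=(W_1,\dots,W_K)$.

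In the first hop, User~$k$ computes from $(W_k,Z_k)$ a message $X_{k,i}$ for each Relay $i\in\Bc_k$. Let
\[
X_k=(X_{k,i})_{i\in\Bc_k},\qquad M_i=(X_{k,i})_{k\in\Uc_i}
\]
be everything that User~$k$ sends and everything that Relay~$i$ receives. Each $X_k$ has $L_X$ symbols in total. In the second hop, Relay~$i$ sends the server a function $Y_i$ of $M_i$, which has $L_{Y,i}$ symbols. With $Y=(Y_1,\dots,Y_K)$ and $S=\sum_kW_k$, we require
\begin{equation}
\text{[Recovery]}\qquad H(S\mid Y)=0. \label{eq:rec}
\end{equation}

\emph{Security model.} A scheme must also satisfy
\begin{align}
\text{[Server security]}\qquad & I(Y;W\mid S)=0, \label{eq:ss}\\
\text{[Relay security]}\qquad & I(M_i;W)=0,\quad i\in[K]. \label{eq:rs}
\end{align}

\emph{Performance metrics.} The rates of a scheme are
\[
R_X=\frac{L_X}{L},\qquad R_Y=\frac{\sum_iL_{Y,i}}{KL},\qquad R_Z=\frac{L_Z}{L},\qquad \rzs=\frac{\lzs}{L}.
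\]
A tuple $(R_X,R_Y,R_Z,\rzs)$ is achievable if, for some $L$, a scheme with these rates satisfies \eqref{eq:rec}--\eqref{eq:rs}. The closure of the set of achievable tuples is denoted by $\Rc^*$. Since a scheme can be repeated on independent blocks and padded with zeros, $\Rc^*$ contains every tuple that dominates an achievable one.

\section{Main Result}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $K\ge2$, $B\in[K]$ and $b=\min\{B,K-1\}$. Over every finite field $\F_q$,
\begin{equation}
\label{eq:region}
\Rc^*=\left\{(R_X,R_Y,R_Z,\rzs):\ R_X\ge1,\ \ R_Y\ge\frac1b,\ \ R_Z\ge\frac1b,\ \ \rzs\ge\max\Big\{1,\frac KB-1\Big\}\right\}.
\end{equation}
\end{theorem}

This statement compares with~\cite[Theorem~1]{cyclic} as follows.
\begin{enumerate}
\item \emph{Partial Association:} For $B\le K-1$, the region \eqref{eq:region} is the one found in~\cite{cyclic}.

\item \emph{Full Association:} For $B=K$, that theorem says that $(1,\frac1{K-1},\frac1{K-1},1)$ is achievable, that its entries $R_X$, $R_Y$ and $\rzs$ are minimal, and that its entry $R_Z$ is at most twice the minimum. Theorem~\ref{thm:main} shows that all four entries are minimal.

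\item \emph{Field Size:} Our scheme computes in any field with more than $K$ elements, and handles a smaller $\F_q$ by passing to an extension. For $2\le B\le K/2$, the guarantee in~\cite[Lemma~1]{cyclic} asks for $K\mid q-1$ and $q\ge\binom KB(K-B)(K-1)(B-1)+BK+2$.
\end{enumerate}

\section{Example}
\label{sec:example}
The following case shows the idea of the scheme. The general proof does not depend on it.

\begin{example}
Let $K=3$, $B=2$ and $W_k=(u_k,v_k)\in\F_5^2$. Draw a uniformly random line $f(x)=N_1x+N_2$ and set $Z_k=f(k)$. Each relay will combine its two keys into the \emph{slope} of this line. The users send
\begin{align*}
\text{to Relay 1:}\qquad X_{1,1}&=u_1-Z_1/2, & X_{3,1}&=u_3-v_3+Z_3/2,\\
\text{to Relay 2:}\qquad X_{1,2}&=v_1-Z_1, & X_{2,2}&=v_2-u_2+Z_2,\\
\text{to Relay 3:}\qquad X_{2,3}&=-u_2-Z_2, & X_{3,3}&=-v_3+Z_3,
\end{align*}
and the relays forward the sums
\[
Y_1=u_1+u_3-v_3+N_1,\qquad Y_2=v_1+v_2-u_2+N_1,\qquad Y_3=-u_2-v_3+N_1.
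\]

\textbf{Input sum recovery.} The slope cancels in $(Y_1-Y_3,\,Y_2-Y_3)=S$.

\textbf{Relay security.} Two values of a random line are independent and uniform, so each relay sees two one-time pads.

\textbf{Server security.} The server's view is equivalent to $(S,Y_3)$, and $N_1$ makes $Y_3$ independent of $W$.

The rates are $(1,\frac12,\frac12,1)$. The intercept $N_2$ protects the inputs from the relays but never reaches the server. \hfill$\lozenge$
\end{example}

\section{General Scheme}
\label{sec:scheme}
For general $B$, the slope is replaced by the divided difference on $B$ points.

\subsection{Scheme for $B\le K-1$}
Choose $n$ so that $\F=\F_{q^n}$ has more than $K$ elements, and take $L=nB$. Since $\F\cong\F_q^n$ as a vector space over $\F_q$, we may regard each $W_k$ as an element of $\F^B$ without changing the sum. In this section a symbol is an element of $\F$, which leaves the rates unchanged. Fix any distinct nonzero $\theta_1,\dots,\theta_K\in\F$. Let $\Pc_d$ be the $d$-dimensional space of polynomials over $\F$ of degree less than $d$, with $\Pc_0=\{0\}$.

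\subsubsection{Coefficient Design}
For a polynomial $f$ and a Relay~$i$, let $f_i\in\Pc_B$ be the polynomial that agrees with $f$ at the $B$ points $\theta_k$, $k\in\Uc_i$. The \emph{divided difference} $\Delta_if$ is the coefficient of $x^{B-1}$ in $f_i$. By Lagrange's formula,
\begin{equation}
\label{eq:dd}
\Delta_if=\sum_{k\in\Uc_i}\lambda_{k,i}f(\theta_k),\qquad
\lambda_{k,i}=\prod_{j\in\Uc_i\setminus\{k\}}\frac1{\theta_k-\theta_j}\ne0 .
\end{equation}
The linear map $\Delta f=(\Delta_1f,\dots,\Delta_Kf)\in\F^K$ vanishes on $\Pc_{B-1}$, because there $f_i=f$. The next lemma goes in the other direction.

\begin{lemma}
\label{lem:window}
If $f\in\Pc_{K-1}$ and $\Delta_if=0$ at $K-B$ cyclically consecutive relays $i$, then $f\in\Pc_{B-1}$, and hence $\Delta f=0$.
\end{lemma}
\begin{IEEEproof}
At each of these relays, $f_i\in\Pc_{B-1}$. Two successive relays share $B-1$ users, so their polynomials agree at $B-1$ points and are equal. Thus all these $f_i$ are one polynomial $g\in\Pc_{B-1}$. Together the relays serve $(K-B)+(B-1)=K-1$ users. So $f-g\in\Pc_{K-1}$ has $K-1$ roots, and $f=g$.
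\end{IEEEproof}

Let $\Cc=\Delta(\Pc_{K-1})\subseteq\F^K$. By Lemma~\ref{lem:window}, the kernel of $\Delta$ on $\Pc_{K-1}$ is $\Pc_{B-1}$, so $\dim\Cc=K-B$. The decoder is any matrix
\[
\Dm\in\F^{B\times K}\quad\text{with null space }\Cc .
\]
A vector of $\Cc$ that is supported on $\Bc_k$ vanishes at $K-B$ consecutive positions, so it is zero by Lemma~\ref{lem:window}. Hence the $B$ columns of $\Dm$ indexed by $\Bc_k$ form a basis of $\F^B$. User~$k$ can therefore encode its input as the unique vector $\av_k=(a_{k,i})_{i\in[K]}$ with
\begin{equation}
\label{eq:enc}
\Dm\av_k=W_k,\qquad a_{k,i}=0\ \text{ for } i\notin\Bc_k .
\end{equation}

\subsubsection{Keys and Messages}
Let $m=\max\{B,K-B\}$, so that $m\le K-1$. The source key $\zs=(N_1,\dots,N_m)$ is uniform on $\F^m$ and independent of $W$. It supplies the top $m$ coefficients of a polynomial in $\Pc_{K-1}$, whose values are the individual keys:
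\begin{equation}
\label{eq:keys}
f(x)=N_1x^{K-2}+N_2x^{K-3}+\dots+N_mx^{K-1-m},\qquad Z_k=f(\theta_k).
\end{equation}
The messages are
\begin{equation}
\label{eq:msgs}
X_{k,i}=a_{k,i}+\lambda_{k,i}Z_k\quad(i\in\Bc_k),\qquad\qquad Y_i=\sum_{k\in\Uc_i}X_{k,i}.
\end{equation}
Each of $X_{k,i}$, $Y_i$ and $Z_k$ is one symbol and each input is $B$ symbols. The rates are thus $(1,\frac1B,\frac1B,\frac mB)$, which is the corner of \eqref{eq:region}.

\textbf{Proof of Recovery.} By \eqref{eq:dd}--\eqref{eq:msgs},
\begin{equation}
\label{eq:Y}
Y=\sum_{k}\av_k+\Delta f .
\end{equation}
Since $\Delta f\in\Cc$, the server obtains $\Dm Y=\sum_kW_k=S$.

\textbf{Proof of Relay Security.} We have $f=x^{K-1-m}h$ with $h$ uniform on $\Pc_m$. Since $m\ge B$, evaluation at $B$ distinct points maps $\Pc_m$ onto $\F^B$, so $(h(\theta_k))_{k\in\Uc_i}$ is uniform on $\F^B$. All $\theta_k$ and $\lambda_{k,i}$ are nonzero, so the vector of masks $(\lambda_{k,i}Z_k)_{k\in\Uc_i}$ is uniform as well. Hence $M_i$ is uniform given any value of $W$, which is \eqref{eq:rs}.

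\textbf{Proof of Server Security.} Since $m\ge K-B$, the monomials in \eqref{eq:keys} include $x^{B-1},\dots,x^{K-2}$. Their images under $\Delta$ span $\Cc$, because $\Delta$ kills all lower monomials. So the linear map $\zs\mapsto\Delta f$ is onto $\Cc$, and $\Delta f$ is uniform on $\Cc$. By \eqref{eq:Y}, given any value of $W$, the vector $Y$ is uniform on the coset $\{y:\Dm y=S\}$. This distribution depends on $W$ only through $S$, which is \eqref{eq:ss}.

\subsection{Scheme for $B=K$}
Every user leaves its last link idle and runs the scheme for $B=K-1$. The rates are $(1,\frac1{K-1},\frac1{K-1},1)$, again the corner of \eqref{eq:region}.

\section{Converse: Lower Bounds on Communication and Key Rates}
\label{sec:converse}
Let $B\in[K]$, and consider any scheme, linear or not, that satisfies \eqref{eq:rec}--\eqref{eq:rs}. Write
\[
V_k=(W_j,Z_j)_{j\ne k}
\]
for the data of all users other than User~$k$.

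\begin{lemma}
\label{lem:count}
Let $T=(T_1,\dots,T_r)$, where each $T_j$ is a function of $(W_k,Z_k)_{k\in\Ac_j}$ for a set $\Ac_j$ of at most $d$ users. Then
\[
\sum_{k=1}^KH(T\mid V_k)\le d\,H(T).
\]
\end{lemma}
\begin{IEEEproof}
If $k\notin\Ac_j$, then $V_k$ determines $T_j$. Hence
\[
H(T\mid V_k)=\sum_{j=1}^rH(T_j\mid T_1,\dots,T_{j-1},V_k)\le\sum_{j:\,k\in\Ac_j}H(T_j\mid T_1,\dots,T_{j-1}).
\]
When we sum over $k$, each term of the chain rule for $H(T)$ appears at most $d$ times.
\end{IEEEproof}

We combine the lemma with a cut-set bound. Given $V_k$, the message $X_k$ determines $Y$, and $Y$ determines $S$ and therefore $W_k$. Since $H(W_k\mid V_k)=L$, it follows that
\begin{equation}
\label{eq:cut}
H(X_k\mid V_k)\ge H(Y\mid V_k)\ge L .
\end{equation}
Each entry of $Y$ depends on $B$ users, and each entry of $M_i$ depends on one. Lemma~\ref{lem:count} with $d=B$ and with $d=1$ thus gives
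\begin{align}
B\,H(Y)&\ge\sum_kH(Y\mid V_k)\ge KL, \label{eq:hop2}\\
\sum_iH(M_i)&\ge\sum_k\sum_iH(M_i\mid V_k)\ge\sum_kH(X_k\mid V_k)\ge KL. \label{eq:hop1}
\end{align}
The middle step of \eqref{eq:hop1} holds because $X_k$ is part of $(M_1,\dots,M_K)$.

\subsection{Lower Bounds on Communication Rates}
By \eqref{eq:cut}, $L_X\ge H(X_k)\ge L$, so $R_X\ge1$. By \eqref{eq:hop2}, $\sum_iL_{Y,i}\ge H(Y)\ge KL/B$, so $R_Y\ge1/B$.

Relay security makes $Y_i$ independent of the uniform vector $S$, whereas $Y$ determines $S$. Thus
\[
L=H(S\mid Y_i)\le H(Y\mid Y_i)\le\sum_{j\ne i}L_{Y,j}.
\]
Summing over $i$ gives $KL\le(K-1)\sum_jL_{Y,j}$, so $R_Y\ge1/(K-1)$.

\subsection{Lower Bounds on Key Rates}
Given $W$, the vector $Y$ is a function of $Z$. By \eqref{eq:hop2} and server security,
\[
\frac{KL}B\le H(Y)\le H(S)+H(Y\mid S)=L+H(Y\mid W)\le L+H(Z)\le L+\lzs ,
\]
so $\rzs\ge K/B-1$.

Given $W$, the tuple $M_i$ is a function of $Z_{\Uc_i}$. By \eqref{eq:hop1}, some Relay~$i$ has $H(M_i)\ge L$. Security at this relay gives
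\[
L\le H(M_i)=H(M_i\mid W)\le H(Z_{\Uc_i})\le\min\{\lzs,\,BL_Z\},
\]
so $\rzs\ge1$ and $R_Z\ge1/B$.

These bounds match Section~\ref{sec:scheme} when $B\le K-1$. When $B=K$, they match it in $R_X$, $R_Y$ and $\rzs$, and up to a factor $K/(K-1)\le2$ in $R_Z$. This completes the proof of~\cite[Theorem~1]{cyclic}.

\section{Discussion: The Exact Individual Key Rate for $B=K$}
\label{sec:discussion}
To finish Theorem~\ref{thm:main} we remove the factor $K/(K-1)$. It suffices to keep the slack that the last step of \eqref{eq:hop1} discards.

\begin{lemma}
\label{lem:full}
For every $B\in[K]$, every scheme has $R_Z\ge1/(K-1)$.
\end{lemma}
\begin{IEEEproof}
Let $t_k=H(X_k\mid W_k,V_k)$. Since $(X_k,V_k)$ determines $W_k$, we have
\[
H(X_k\mid V_k)=H(W_k,X_k\mid V_k)=L+t_k .
\]
The first two steps of \eqref{eq:hop1} therefore give
\begin{equation}
\label{eq:slack}
\sum_iH(M_i)\ge KL+\sum_kt_k .
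\end{equation}
For an upper bound, pair Relay~$i$ with User~$i$. The tuples $(W,Z_{[K]\setminus\{i\}})$ and $(W_i,V_i)$ consist of the same variables, and $(X_i,V_i)$ determines $M_i$. By relay security,
\[
H(M_i)=H(M_i\mid W)\le H(Z_{[K]\setminus\{i\}})+H(M_i\mid W_i,V_i)\le(K-1)L_Z+t_i .
\]
Sum over $i$ and compare with \eqref{eq:slack}. The terms $t_i$ cancel, leaving $KL\le K(K-1)L_Z$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}
The rate region of HSA with cyclic association follows from one fact about interpolation and one fact about entropy. The resulting proof covers every finite field and every $B\le K$, including the case $B=K$ left open in~\cite{cyclic}. The cyclic pattern matters only through Lemma~\ref{lem:window}, since the converse applies to any association of $K$ users and $K$ relays in which each relay serves at most $B$ users. We leave open which other $B$-regular associations attain the same rates.

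\end{document}
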